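\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
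\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}

\title[The weight map at RM points]{The degree of the weight map at classical RM points and a conjecture of Doi, Hida and Ishii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $p$-regular Hilbert theta series of weight one, attached to a quadratic extension $K/F$ in which the primes above $p$ and $r\geq 1$ real places split. We find equations for the eigenvariety at $f$, one for each fundamental relative unit, and use them to compute the local degree of the weight map. This degree is at least $2^r$ when $K$ is totally real and satisfies Leopoldt's conjecture. Under mild hypotheses it is exactly $2^r$ for an infinite family of twists of $f$, and at these points the curve of parallel weights has $2^{r-1}$ smooth branches. The second result is unconditional unless $r=2$ or $(p,r)=(3,4)$. We also prove, under the Taylor--Wiles hypothesis, the conjecture of Doi, Hida and Ishii on the base change of residually RM Hecke algebras.
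\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $F$ a totally real field of degree $d$. The cuspidal Hilbert eigenvariety $\cE$ of Andreatta, Iovita and Pilloni \cite{AIP} is equidimensional of dimension $d+1$ and has a locally finite map to the weight space $\cW$. Let $f$ be a classical point of parallel weight one, let $\cT$ and $\varLambda$ be the completed local rings of $\cE$ and $\cW$ at $f$ and at its weight, and put
$$e(f)=\dim \cT/\gm_\varLambda\cT .$$
This is the local degree of the weight map. Over $\Q$ one knows exactly when it exceeds $1$.

\begin{thm*}[Bella\"iche--Dimitrov \cite{BD}]
If $F=\Q$ and $f$ is $p$-regular, then the eigencurve is smooth at $f$, and $e(f)>1$ precisely when $f$ is a theta series of a real quadratic field in which $p$ splits.
\end{thm*}

Cho--Vatsal \cite{CV} and Betina \cite{Be1} gave sufficient conditions for the equality $e(f)=2$ at these points. For $d>1$, the tangent spaces at weight one points were studied by Betina \cite{Be2}, Deo \cite{Deo} and Betina--Deo--Fit\'e \cite{BDF}, mostly under the Leopoldt or $p$-adic Schanuel conjecture. A tangent space decides whether $e(f)=1$, but at a ramified point the value of $e(f)$ depends on terms of higher order. Our first aim is to compute the terms of order two.

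Let $K/F$ be a quadratic extension in which every prime above $p$ splits, $\sigma$ its non-trivial automorphism, and $\Sigma$ a set containing one prime of $K$ above each prime $\gp\mid p$ of $F$. Let $r$ be the number of real places of $F$ which split in $K$. We assume $r\geq1$. Let $\phi$ be a character of $G_K$ of finite order, put $\psi=\phi/\phi^\sigma$, and assume that
\begin{itemize}
\item $\psi$ is odd at every real place of $K$;
\item for every $v\in\Sigma$, the character $\phi^\sigma$ is unramified at $v$ and $\psi_{|G_v}\neq1$.
\end{itemize}
Then $\rho=\Ind_K^F\phi$ is irreducible and totally odd. Its theta series has a $p$-stabilization $f_\phi$ with $U_\gp$-eigenvalues $\phi^\sigma(\Frob_v)$, $v\in\Sigma$. We view $f_\phi$ on the eigenvariety of its own tame level and call it an \emph{RM point}.

Write the group of units of $K$ of relative norm one as $\{\pm1\}\times U$, with $U\simeq\Z^r$. The set $\Sigma$ extends each of the $d$ embeddings $\iota:F\to\bar\Q_p$ to $K$. Let $m$ be the rank of the matrix $(\log_p\iota(\ve))_{\iota,\,\ve\in U}$. Leopoldt's conjecture for $K$ implies $m=r$. We use coordinates $y_0,(y_\iota)$ on $\varLambda$, where $y_\iota$ measures the difference between the $\iota$-th weight and $1$ (see \eqref{weight}), and we set
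$$w_\ve=\sum_\iota y_\iota\log_p\iota(\ve)\in\varLambda\qquad(\ve\in U).$$
In \S\ref{s:eq} we attach to each $\ve\in U$ a quadratic form $Q_\ve$, defined by a triple product in Galois cohomology.

\begin{thm}\label{A}
Assume that $K$ is totally real and $m=d$, and let $\ve_1,\dots,\ve_d$ be a basis of $U$. At every RM point $f$ there is an isomorphism
$$\cT\simeq\varLambda[[t_1,\dots,t_d]]\big/\big(w_{\ve_i}-Q_{\ve_i}(t)-P_i\big)_{1\leq i\leq d},\qquad P_i\in\gm_\varLambda(t)^2+(t)^4 .$$
One has $e(f)\geq2^d$, with equality if and only if the forms $Q_{\ve_i}$ have no common non-trivial zero over $\bar\Q_p$.
\end{thm}

The smoothness of $\cE$ implicit in this statement belongs to the circle of results of \cite{Be2,Deo}; the equations and the bound are our concern here. Our main theorem shows that the bound is attained, and allows any signature for $K$.

\begin{thm}\label{B}
Let $f_{\phi_0}$ be an RM point such that the order of $\psi_0=\phi_0/\phi_0^\sigma$ is prime to $p$ and greater than $2$. Assume $K\not\subset F(\mu_p)$ and
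\begin{equation}\label{hyp}
p^{m-1}\geq r.
\end{equation}
Then there is a finite set $\cQ$ of primes of $K$ with the following property. Let $\vartheta$ be any character of $G_K$ of $p$-power order such that
\begin{itemize}
\item[(a)] $\vartheta$ is trivial on $G_v$ for all $v\mid p$;
\item[(b)] among the primes $\gl$ with $\psi_{0|G_\gl}=1$, it is ramified exactly at those in $\cQ$.
\end{itemize}
Then, at the point $f=f_{\phi_0\vartheta}$:
\begin{enumerate}
\item The ring $\cT$ is a domain and a complete intersection, free over $\varLambda$ of rank $e(f)=2^r$. It is regular if and only if $m=r$.
\item The inverse image in $\cE$ of the line of parallel weights is reduced at $f$ and has exactly $2^{r-1}$ geometric branches. They are smooth, their tangents are distinct, and each has ramification index $2$ over that line.
\end{enumerate}
The characters satisfying \emph{(a)} and \emph{(b)} give infinitely many distinct $\vartheta/\vartheta^\sigma$. Condition \eqref{hyp} holds if $m=r$, and it holds unconditionally unless $r=2$ or $(p,r)=(3,4)$.
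\end{thm}

Our second aim concerns the integral form of this ramification. Take $F=\Q$, let $K$ be real quadratic of discriminant $D$ and character $\eta_K$, and write $p=vv^\sigma$. Let $\bar\phi$ be a character of $G_K$ with values in a finite field of characteristic $p$, ramified exactly at $v$ and at one real place. The representation $\bar\rho=\Ind_K^\Q\bar\phi$ determines a local factor $h_\Q$ of Hida's ordinary Hecke algebra of tame level $D$ and tame character $\eta_K$. Twisting by $\eta_K$ defines an involution $\tau$ of $h_\Q$. Base change gives a local homomorphism $\beta:h_K\to h_\Q$, where $h_K$ is a local factor of the ordinary cuspidal Hecke algebra of $K$ of parallel weight and level $p^\infty$. The group $\Gal(K/\Q)$ acts on $h_K$ by $\sigma(T_\gq)=T_{\gq^\sigma}$. Let $(\sigma-1)h_K$ be the ideal generated by the elements $\sigma(a)-a$.

Doi, Hida and Ishii conjectured that $\beta$ identifies the coinvariants of $\sigma$ with the invariants of $\tau$ (\cite[Conjecture 3.8]{DHI}; we follow the formulation recalled in \cite{Be1}). Cho and Vatsal \cite{CV} obtained this up to a pseudo-null cokernel, and Betina \cite{Be1} studied its localization at weight one modulo nilpotents.

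\begin{thm}\label{C}
Assume that $\bar\rho$ is absolutely irreducible over the quadratic subfield of $\Q(\mu_p)$; this is automatic when $(\bar\phi/\bar\phi^\sigma)^2\neq1$. Then $\beta$ induces an isomorphism
$$h_K/(\sigma-1)h_K\simeq h_\Q^{\tau=1}.$$
\end{thm}

Here is an outline of the proofs. On $G_K$, a diagonal entry of the universal deformation of $\rho$ is a character to first order. Artin reciprocity for this entry, applied to a unit $\ve$ and corrected to second order, gives the relation $w_\ve=Q_\ve(t)+\cdots$ and Theorem \ref{A}. We know no closed formula for $Q_\ve$. However, if $\psi$ is ramified of $p$-power order at a prime inert in $K/F$, then $Q_\ve$ has a denominator, and its polar part is the square of a linear form. By choosing such primes we arrange that $Q_{\ve_i}$ is congruent to $t_i^2$. The ring defined by our equations is then a domain of dimension $d+1$, even if $m<r$, and so it equals $\cT$. For Theorem \ref{C}, we show that a $\sigma$-invariant pseudo-character of $G_K$ with values in a finite ring $A$ comes from a representation of $G_\Q$ over a commutative ring containing $A$.

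\subsection*{Remarks}\

(i) We do not prove that $e(f)=2^r$ at every RM point. In particular, we do not settle whether the ramification index is always $2$ when $F=\Q$.

(ii) For $F=\Q$, Hida discovered the role of the fundamental unit $\ve$ and proposed that the Hecke algebra is obtained from the Iwasawa algebra by adjoining a square root of $\langle\ve\rangle-1$ (see \cite{Hi1,Hi2}). At the points of Theorem \ref{B}, the ring $\cT$ is to a first approximation $\varLambda[\sqrt{w_{\ve_1}},\dots,\sqrt{w_{\ve_r}}]$.

(iii) Several tools are borrowed. The triple product is a cup product of Selmer complexes \cite{Ne}, written out in cochains. Wake and Wang-Erickson \cite{WWE} used cup and Massey products to compute ranks of Eisenstein Hecke algebras. Our use of auxiliary primes follows Wiles \cite{Wi2} and the transverse conditions of Mazur and Rubin \cite{MR}.

(iv) A proof of the $p$-adic Schanuel conjecture, which would give $m=r$ always, has recently been announced by OpenAI (see the account in arXiv:2612.29355). We do not use it.

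\subsection*{Notation}
We let $E$ be a sufficiently large finite extension of $\Q_p$, which we enlarge freely, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$. The rings $\cT$ and $\varLambda$ are taken over $E$, and $h_\Q$ and $h_K$ over $\cO$. For a prime $v$ of $K$ we write $G_v\supset I_v$ for the decomposition and inertia groups. The mod $p$ cyclotomic character is $\omega$. Logarithms vanish on roots of unity. Cochains are continuous, with differential $\partial$. For a unit $\ve$ we fix a Kummer cocycle $\kappa_\ve$ with values in $\Z_p(1)$. The local reciprocity maps are normalized by $\inv_v(\chi\cup\kappa_\ve)=\chi(\rec_v\ve)$ for additive characters $\chi$ of $G_v$.

\section{Preliminaries on the ring $\cR$ and its involution}

Fix $s\in G_F\setminus G_K$ and a basis $(e_1,e_2)$ in which
$$\rho_{|G_K}=\begin{pmatrix}\phi&0\\0&\phi^\sigma\end{pmatrix},\qquad \rho(s)=\begin{pmatrix}0&\phi(s^2)\\1&0\end{pmatrix}.$$
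Let $S$ be the set of primes of $K$ which divide $p$ or at which $\psi$ is ramified, and let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $S$ and infinity. Note that $\psi_{|G_v}\ne1$ for all $v\in S$.

\subsection{The deformation ring and its tangent space}
We consider deformations of $\rho$ to Artinian local $\varLambda$-algebras with residue field $E$, subject to the following condition. For each $v\in\Sigma$ there is a $G_v$-stable line, on which $G_v$ acts by a lift $\chi_v^+$ of $\phi$, with quotient a lift $\chi_v^-$ of $\phi^\sigma$, such that
\begin{equation}\label{weight}
\log\chi_v^\pm(\rec_vu)=\tfrac12\sum_{\iota\mid v}(y_0\pm y_\iota)\log_p\iota(u)\qquad(u\in\cO_{K_v}^\times).
\end{equation}
Since $\rho$ is absolutely irreducible and $\psi_{|G_v}\neq1$, this functor is pro-represented by a complete local $\varLambda$-algebra $\cR$, with maximal ideal $\gm$. The following standard facts are all that we need about $\cE$; see \cite{Be2,Deo,BDF}.

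\begin{prop}\label{known}
The ring $\cT$ is finite over $\varLambda$ and has dimension $d+1$. There are coordinates $\varLambda=E[[y_0,(y_\iota)]]$ in which the Galois representation over $\cT$ satisfies the condition above, and the resulting map $\cR\to\cT$ is surjective. The line of parallel weights is given by $y_\iota=y_0$ for all $\iota$.
\end{prop}

\begin{lemma}\label{rigid}
For a prime $\gl\nmid p$ of $K$, the restriction to $I_\gl$ of any deformation $\rho_A$ of $\rho$ is isomorphic to $(\phi\oplus\phi^\sigma)\otimes A$. In particular $\rho_{A|G_K}\otimes\phi^{-1}$ factors through $G_S$.
\end{lemma}

\begin{proof}
Let $G'=G_\gl\cap\ker\rho$ and $I'=G'\cap I_\gl$. If $\rho_A$ is trivial on $I'$ modulo $\gm_A^j$, it defines a homomorphism $I'\to M_2(\gm_A^j/\gm_A^{j+1})$ invariant under conjugation by $G'$. This factors through the quotient $\Z_p(1)$ of $I'$, on which $G'$ acts non-trivially, so it is zero. Hence $\rho_{A|I_\gl}$ factors through the finite group $I_\gl/I'$, whose representations in characteristic zero are rigid.
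\end{proof}

For $v\in S$ prime to $p$ we have $\rH^1(G_v,E(\psi))=0$. Put
$$V=\ker\Big(\rH^1(G_S,E(\psi))\to\bigoplus_{v\in S\setminus\Sigma}\rH^1(G_v,E(\psi))\Big).$$
If $b$ is a cocycle with values in $E(\psi)$, then $b^\sigma(g)=\phi(s^2)^{-1}b(s^{-1}gs)$ is a cocycle with values in $E(\psi^{-1})$. The class of $b$ lies in $V$ if and only if $b^\sigma$ is a coboundary on $G_v$ for all $v\in\Sigma$.

\begin{lemma}\label{tangent}
The tangent space of $\cR/\gm_\varLambda\cR$ is $V$. One has $\dim V\geq r$, with equality if $K$ is totally real.
\end{lemma}

\begin{proof}
We have $\ad\rho=\Ind_K^F1\oplus\Ind_K^F\psi$. By Shapiro's lemma, a class in $\rH^1(G_F,\ad\rho)$ is a pair $(a,b)$ with $a\in\Hom(G_K,E)$ and $b\in\rH^1(G_K,E(\psi))$, and its restriction to $G_K$ is the class of $\left(\begin{smallmatrix}a&b\\b^\sigma&a^\sigma\end{smallmatrix}\right)$. By Lemma \ref{rigid}, the local conditions say that $b\in V$ and that $a$ is everywhere unramified, hence zero.

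By the Euler characteristic formulas, $\dim\rH^1(G_S,E(\psi))\geq d+r$, and the target of the map defining $V$ has dimension $d$. Thus $\dim V\geq r$. The map $V\to\bigoplus_{v\in\Sigma}\rH^1(G_v,E(\psi))$ is injective, because the field cut out by $\psi$ has finite class number. Thus $\dim V\leq d$.
\end{proof}

\subsection{The involution}
Let $\eta_K$ be the quadratic character of $K/F$ and $J=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. As in \cite{CV,Be1}, the operation $\rho_A\mapsto\eta_K\cdot J\rho_AJ$ defines a $\varLambda$-linear involution $\tau$ of $\cR$. It acts by $-1$ on $V$. Given a basis $(b_i)$ of $V$, we may therefore lift the dual basis to elements $t_i\in\cR$ with $\tau(t_i)=-t_i$. They generate $\cR$ topologically over $\varLambda$. The ideal $I=(t_i)$ contains every element on which $\tau$ acts by $-1$, and the $t_i$ form a basis of $I/\gm I$.

\begin{lemma}\label{basis}
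In a suitable basis lifting $(e_1,e_2)$, the universal deformation restricts to $G_K$ as $\left(\begin{smallmatrix}\mathbf a&\mathbf b\\\mathbf c&\mathbf d\end{smallmatrix}\right)$, where $\mathbf b$ and $\mathbf c$ take values in $I$ and
$$\mathbf b/\phi^\sigma\equiv\sum t_ib_i,\qquad\mathbf c/\phi\equiv\sum t_ic_i\pmod{\gm I}.$$
Here the $b_i$ are cocycles representing the given basis, and $c_i$ is a cocycle cohomologous to $b_i^\sigma$.
\end{lemma}

\begin{proof}
Fix $\gamma\in G_K$ with $\psi(\gamma)\neq1$. The universal deformation has a unique representative $\rho_\cR$ for which $\rho_\cR(\gamma)$ is diagonal and the lower left entry of $\rho_\cR(s)$ is $1$. By uniqueness, $\tau\circ\rho_\cR=\eta_K\cdot J\rho_\cR J$. So $\tau$ acts by $-1$ on the values of $\mathbf b$ and $\mathbf c$, which therefore lie in $I$. The coefficients of the $t_i$ modulo $\gm I$ can be read modulo $(\gm_\varLambda,\gm^2)$, where they are described in the proof of Lemma \ref{tangent}.
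\end{proof}

\section{Relative units and proof of Theorem \ref{A}}\label{s:eq}

\subsection{The quadratic forms $Q_\ve$}
Let $b$ and $c$ be cocycles of $G_S$ with values in $E(\psi)$ and $E(\psi^{-1})$. Suppose that $b$ is a coboundary on $G_v$ for $v\in S\setminus\Sigma$, and that $c$ is a coboundary on $G_v$ for $v\in\Sigma$. In each case write this coboundary as $\partial z_v$; the element $z_v\in E$ is unique. Define a $1$-cochain on $G_v$ by
\begin{equation}\label{av}
a_v=z_v\cup c=z_vc\quad(v\notin\Sigma),\qquad a_v=-b\cup z_v=-z_v\psi^{-1}b\quad(v\in\Sigma).
\end{equation}
Then $\partial a_v=b\cup c$ on $G_v$. As $p$ is odd, $\rH^3(G_S,\cO(1))=0$. For $\ve\in U$ we can therefore choose a $2$-cochain $\nu$ on $G_S$ with $\partial\nu=b\cup c\cup\kappa_\ve$, and $\nu$ can be taken integral if $b$ and $c$ are.

\begin{defn}
We put
$$\langle b,c,\ve\rangle=\sum_{v\in S}\inv_v(a_v\cup\kappa_\ve-\nu),\qquad Q_\ve(b)=\langle b,b^\sigma,\ve\rangle .$$
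\end{defn}

The sum does not depend on $\nu$, since the invariants of a global class add up to zero. It is therefore bilinear in $(b,c)$. It depends only on the classes of $b$ and $c$: the local cocycles are unchanged if we replace $(b,\nu)$ by $(b+\partial z,\ \nu+z\cup c\cup\kappa_\ve)$, or $(c,\nu)$ by $(c+\partial z,\ \nu-b\cup z\cup\kappa_\ve)$. Thus $Q_\ve$ is a quadratic form on $V$. We write $Q_\ve(t)$ for $Q_\ve(\sum t_ib_i)$.

\subsection{A reciprocity law}

\begin{prop}\label{recip}
For every $\ve\in U$ one has $w_\ve\equiv Q_\ve(t)\pmod{\gm I^2}$ in $\cR$.
\end{prop}

\begin{proof}
It suffices to compute in the finite-dimensional algebra $\cR/(\gm I^2+\gm^j)$ for each $j$. Put $b=\sum t_ib_i$ and $c=\sum t_ic_i$, and define $z_v$, $a_v$ and $\nu$ for this pair by linearity in $b$ and in $c$. The function $\alpha=\log(\mathbf a/\phi)$ is a cochain on $G_S$ by Lemma \ref{rigid}. The identity $\mathbf a(gh)=\mathbf a(g)\mathbf a(h)+\mathbf b(g)\mathbf c(h)$ gives
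$$\partial\alpha=-b\cup c .$$

For $v\in\Sigma$, the universal deformation has a $G_v$-stable line lifting $e_1$. For $v\in S\setminus\Sigma$ it has one lifting $e_2$: conjugate by $s$ if $v\mid p$, and use Lemma \ref{rigid} if $v\nmid p$. Let $\chi_v$ be the character of $G_v$ lifting $\phi$ that occurs as the sub or the quotient. We claim that
\begin{equation}\label{local}
\log\chi_v=\alpha+a_v\quad\text{on }G_v.
\end{equation}

If $v\in\Sigma$, let $e_1+ze_2$ span the line. Then $\chi_v=\mathbf a+z\mathbf b$ and $\mathbf c=z(\mathbf a-\mathbf d+z\mathbf b)$ on $G_v$. As $\psi_{|G_v}\neq1$, the second identity shows that $z\in I$ and $z\equiv-z_v\pmod{\gm I}$. If $v\notin\Sigma$, let $e_2+ze_1$ span the line. Then $\chi_v=\mathbf a-z\mathbf c$ and $\mathbf b=z(\mathbf d-\mathbf a+z\mathbf c)$, and again $z\in I$ and $z\equiv-z_v$. In both cases \eqref{local} follows from \eqref{av}.

The cochain $\nu+\alpha\cup\kappa_\ve$ is a cocycle on $G_S$, so its invariants add up to zero. Hence
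$$Q_\ve(t)=\sum_{v\in S}\inv_v\big((a_v+\alpha)\cup\kappa_\ve\big)=\sum_{v\in S}\log\chi_v(\rec_v\ve).$$
The primes $v\nmid p$ contribute nothing, by Lemma \ref{rigid}. For $v\in\Sigma$ we have $\chi_v=\chi_v^+$, and $\chi_{v^\sigma}$ is the conjugate of $\chi_v^-$. Since $\ve^\sigma=\ve^{-1}$, the sum equals $\sum_{v\in\Sigma}\log(\chi_v^+/\chi_v^-)(\rec_v\ve)$, which is $w_\ve$ by \eqref{weight}.
\end{proof}

Since $w_\ve-Q_\ve(t)$ is fixed by $\tau$, it is the image of an even power series $P_\ve\in\gm_\varLambda(t)^2+(t)^4$. For any $\ve_1,\dots,\ve_r\in U$ we obtain surjections
\begin{equation}\label{surj}
\cS:=\varLambda[[t]]\big/\big(w_{\ve_i}-Q_{\ve_i}(t)-P_{\ve_i}\big)_{1\leq i\leq r}\twoheadrightarrow\cR\twoheadrightarrow\cT .
\end{equation}
They are isomorphisms as soon as $\cS$ is a domain of dimension $d+1$.

\subsection*{Proof of Theorem \ref{A}}
There are $d$ variables $t_i$ by Lemma \ref{tangent}. The linear forms $w_{\ve_i}$ are independent because $m=d$. Hence $\cS$ is regular of dimension $d+1$, and $\cS\simeq\cT$. It follows that $e(f)$ is the intersection multiplicity at the origin of $d$ formal hypersurfaces $Q_{\ve_i}(t)+O(t^4)=0$ in $d$ variables. This is at least the product of their multiplicities, with equality exactly when their tangent cones meet only at the origin \cite[Corollary 12.4]{Fu}. If some $Q_{\ve_i}$ is zero, the product exceeds $2^d$ and the other forms have a common zero. The theorem follows. \qed

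\begin{rem}
In this situation $\cT=E[[y_0,t_1,\dots,t_d]]$, and $\cT^{\tau=1}$ is topologically generated by $y_0$ and the products $t_it_j$. So the regularity of the fixed ring, which is central in \cite{Be1}, holds only for $d=1$.
\end{rem}

\section{Proof of the main Theorem \ref{B}}

\subsection{Choice of the units}
Let $L$ be the $\Z_p$-module spanned by the linear forms $w_\ve$. It is isomorphic to the $\Z_p$-span of $\log_pU$ in $F\otimes\Q_p$. Hence it is free of rank $m$, and its bases consist of linear forms independent over $E$. Setting all $y_\iota$ equal to $1$ gives a linear map $\ell:L\to\Q_p$.

\begin{lemma}\label{units}
One has $\ell\neq0$ and $m\geq r/2$.
\end{lemma}

\begin{proof}
View the algebraic numbers of $\bar\Q_p$ as complex numbers. Exactly $r$ of the embeddings $\iota$ of $K$ are real, and the others satisfy $|\iota(\ve)|=1$ on $U$. By Dirichlet's theorem the $r\times r$ matrix $M_\infty=(\log|\iota(\ve)|)$, with $\iota$ real and $\ve$ in a basis of $U$, is invertible. An integral linear relation among the numbers $\log_p\iota(\ve)$ says that a product of the $\iota(\ve)$ is a root of unity, so it also holds among the $\log|\iota(\ve)|$. In particular $\ell\ne0$.

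Let $M_p$ be the $p$-adic counterpart of $M_\infty$. The theorem of Waldschmidt and Masser (\cite{Wa}; see \cite{Da} for this formulation) states that an $r\times r$ matrix of $p$-adic logarithms of algebraic numbers, of rank less than $r/2$, acquires an $a\times b$ block of zeros with $a+b>r$ after rational row and column operations. If $M_p$ had such a block, so would $M_\infty$, which is impossible.
\end{proof}

This proves the last assertion of Theorem \ref{B}, since $p^{\lceil r/2\rceil-1}\geq r$ outside the two listed cases.

Let $\ell_0:L\twoheadrightarrow\Z_p$ be a scalar multiple of $\ell$. The affine hyperplane $\ell_0=1$ of $L/pL$ has $p^{m-1}$ elements and contains a basis. By \eqref{hyp} we can choose in it $r$ distinct elements which span $L/pL$. They lift to a basis of $U/U^p$ under the surjection $U/U^p\to L/pL$. We thus obtain $\ve_1,\dots,\ve_r\in U$, forming a basis of $U\otimes\Z_p$, such that the elements $w_i=w_{\ve_i}$ satisfy
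\begin{equation}\label{wi}
\ell_0(w_i)\equiv1\bmod p,\qquad\text{and no two $w_i$ are proportional in $L/pL$.}
\end{equation}
We write $Q_i$ for $Q_{\ve_i}$.

\subsection{Choice of the primes}
Fix $n\geq1$ with $\mu_{p^{n+1}}\not\subset K(\mu_{p^n})$. Call a prime $\gq$ of $K$ \emph{auxiliary} if it is inert over $F$, prime to $p$ and to the conductor of $\phi_0$, and if $p^n$ exactly divides $N(\gq\cap F)+1$. Then $(\cO_K/\gq)^\times\otimes\Z_p$ is cyclic of order $p^n$. If $g\in G_F$ is a Frobenius element at $\gq\cap F$, then $g^2$ is one at $\gq$, so $\psi_0$ and $\omega$ are trivial on $G_\gq$.

\begin{lemma}\label{cheb}
Let $\mu:U\to\Z/p^n$ be a homomorphism, and let $b\in\rH^1(G_K,k(\psi_0))$ and $b'\in\rH^1(G_K,k(\omega\psi_0^{-1}))$ be non-zero. There are infinitely many auxiliary primes $\gq$ at which $b$ and $b'$ are non-zero and for which the map $U\to(\cO_K/\gq)^\times\otimes\Z_p$ is $\mu$ followed by an isomorphism. The same holds with $b'$ omitted.
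\end{lemma}

\begin{proof}
The fields $K$ and $F(\mu_{p^{n+1}})$ are linearly disjoint over $F$. So some $g\in G_F\setminus G_K$ acts on $\mu_{p^{n+1}}$ by $-1-p^n$. Let $M$ be the compositum of $K(\mu_{p^{n+1}})$ and the field cut out by $\psi_0$, and put $M'=M(U^{1/p^n})$. Both are Galois over $F$. As $M/K$ is abelian and $\mu_p\not\subset K$, the group $U/U^p$ injects into $M^\times/M^{\times p}$. Hence $\Gal(M'/M)\simeq\Hom(U,\mu_{p^n})$.

If $z$ is a cocycle of $G_K$ with values in a module fixed by $G_M$, then
$$z((hg)^2)=z(h)+z(ghg^{-1})+z(g^2)\qquad(h\in G_M).$$
For $z=\kappa_\ve\bmod p^n$ we have $z(ghg^{-1})=z(h)$, because $g$ inverts both $\ve$ and $\mu_{p^n}$. After replacing $g$ by a suitable $hg$, we may thus assume that $\ve\mapsto\kappa_\ve(g^2)\bmod p^n$ is $\mu$.

The reductions of $\psi_0$ and $\omega\psi_0^{-1}$ are not fixed by $\sigma$, since $\psi_0^2\neq1$. They therefore differ from $1$ and $\omega$, and inflation-restriction shows that $b$ and $b'$ are non-zero on $G_{M'}$. The homomorphisms $h\mapsto b(h)$ and $h\mapsto b(ghg^{-1})$ of $G_{M'}$ are eigenvectors for $G_K$ with distinct characters, so their sum is non-zero. The same holds for $b'$. Each of the conditions $b((hg)^2)=0$ and $b'((hg)^2)=0$ therefore holds on at most one coset of a subgroup of $G_{M'}$ of index at least $3$. Choose $h\in G_{M'}$ satisfying neither, and apply Chebotarev's theorem to $hg$.
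\end{proof}

Let $\Sel\subset\rH^1(G_K,k(\psi_0))$ consist of the classes which are unramified outside $p$, vanish at the primes of $\Sigma^\sigma$, and lie in the image of $\rH^1(G_v,\cO(\psi_0))$ for $v\in\Sigma$. That image has dimension $[K_v:\Q_p]$. Let $\Sel^*\subset\rH^1(G_K,k(\omega\psi_0^{-1}))$ be the dual Selmer group, and put $j=\dim\Sel^*$. In the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}, the primes of $\Sigma$ contribute $d$, the complex places contribute $-(d-r)$, and all other terms vanish. Thus $\dim\Sel=r+j$.

We now choose distinct auxiliary primes $\gl_1,\dots,\gl_j,\gq_1,\dots,\gq_r$ one at a time by Lemma \ref{cheb}. At each step we take $b\in\Sel$ non-zero and vanishing at the primes already chosen. For the $\gl_i$ we also take such a class $b'\in\Sel^*$, and $\mu=0$. For $\gq_i$ we take $\mu(\ve_{i'})=\delta_{ii'}$. Let $\cQ$ be the set of these $j+r$ primes.

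\begin{lemma}\label{Q}\
\begin{enumerate}
\item A class of $\Sel$ which vanishes at all primes of $\cQ$ is zero.
\item The group $\Sel$ does not grow when the local conditions at $\gl_1,\dots,\gl_j$ are dropped.
\item The unit $\ve_i$ is not a $p$-th power modulo $\gq_i$, and $\kappa_{\ve_i}$ is a coboundary on $G_\gq$ for every other $\gq\in\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (3) hold by construction. Dropping the conditions at the $\gl_i$ makes the dual Selmer group zero and adds $j$ to the local terms of the Greenberg--Wiles formula. So the enlarged group has dimension $r+j$.
\end{proof}

\subsection{The polar part of $Q_i$}
Let $\vartheta$ satisfy (a) and (b). Put $\phi=\phi_0\vartheta$, so that $\psi=\psi_0\xi$ with $\xi=\vartheta/\vartheta^\sigma$. Then $f_\phi$ is an RM point, and $\psi$ is non-trivial modulo $\varpi$ on $G_v$ for every $v\in S\setminus\cQ$.

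Let $\gq\in\cQ$, and let $g\in G_F$ be a Frobenius element normalizing $G_\gq$. Conjugation by $g$ inverts $\vartheta_{|I_\gq}$, whose order divides $p^n$. So $\xi=\vartheta^2\neq1$ on $I_\gq$, and $\gq\in S$. Moreover $\xi(g^2)=1$, so $\psi(G_\gq)=\psi(I_\gq)$. Write $\psi_{|G_\gq}=\zeta_\gq^{\theta_\gq}$, where $\zeta_\gq$ generates this group, and put $\pi_\gq=\zeta_\gq-1$. Then $\theta_\gq\bmod p$ is a \emph{ramified} homomorphism $G_\gq\to\Z/p$.

\begin{prop}\label{polar}
The space $V$ has dimension $r$. After enlarging $E$, it has a basis in which
$$Q_i(t)\in t_i^2+\varpi\,\cO[t_1,\dots,t_r]\qquad(1\leq i\leq r).$$
\end{prop}

\begin{proof}
The group $\rH^1(G_S,\cO(\psi))$ is torsion-free. Let $V_\cO$ be its intersection with $V$, and let $b$ be an integral cocycle with class in $V_\cO$. We use the notation \eqref{av} with $c=b^\sigma$. For $v\in S\setminus\cQ$ the element $z_v$ is integral, since $\psi-1$ takes a unit value on $G_v$. For $\gq\in\cQ$ the element $X_\gq(b)=\pi_\gq z_\gq$ is integral, and
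\begin{equation}\label{bq}
b_{|G_\gq}\equiv X_\gq(b)\,\theta_\gq\pmod{\pi_\gq}.
\end{equation}
Modulo $\pi_\gq$, the element $X_\gq(b)$ depends only on the class of $b$. We abbreviate $X_{\gq_i}$, $\pi_{\gq_i}$, $\theta_{\gq_i}$ to $X_i$, $\pi_i$, $\theta_i$.

\emph{Step 1: the $X_i$ are coordinates.} Suppose that all $X_i(b)$ vanish modulo $\varpi$. The reduction $\bar b$ then vanishes at the $\gq_i$ and at the primes of $S\setminus(\Sigma\cup\cQ)$. By (a) it satisfies the condition defining $\Sel$ at $\Sigma$. So $\bar b\in\Sel$ by Lemma \ref{Q}(2). It is then unramified at each $\gl_i$, and \eqref{bq} forces it to vanish there. By Lemma \ref{Q}(1), $\bar b=0$, that is, $b\in\varpi V_\cO$. Hence $(X_i):V_\cO/\varpi\to k^r$ is injective, and it is bijective because $\dim V\geq r$. By Nakayama's lemma $V_\cO\to\bigoplus_i\cO/\pi_i$ is onto. So $V_\cO$ has a basis $b_1,\dots,b_r$ with $X_i(b_{i'})\equiv\delta_{ii'}\pmod{\pi_i}$.

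\emph{Step 2: the local terms of $Q_i(b)$.} Put $\kappa=\kappa_{\ve_i}$ and take $\nu$ integral. For $v\notin\cQ$ the cocycle $a_v\cup\kappa-\nu$ is integral. For $\gq\in\cQ$ different from $\gq_i$, write $\kappa=\partial z$ on $G_\gq$ with $z\in\Z_p(1)$. Then
$$a_\gq\cup\kappa-\nu=b\cup b^\sigma\cup z-\nu-\partial(a_\gq\cup z),$$
so the invariant is again integral.

At $\gq=\gq_i$, the cocycle $\pi_i(a_\gq\cup\kappa-\nu)$ is integral and congruent to $X_i(b)\,b^\sigma\cup\kappa$ modulo $\pi_i$. Write $s=gh^{-1}$, with $g$ as above and $h\in G_K$. For $x\in G_\gq$ we have $\psi(g^{-1}xg)=\psi(x)^{-1}\equiv1\pmod{\pi_i}$. Therefore \eqref{bq} gives
$$\phi(s^2)\,b^\sigma(x)\equiv\psi(h)\,b(g^{-1}xg)\equiv-\psi(h)X_i(b)\,\theta_i(x)\pmod{\pi_i}.$$
Finally, $\inv_\gq(\theta_i\cup\kappa)=\theta_i(\rec_\gq\ve_i)$ is non-zero modulo $p$, because $\theta_i$ is ramified modulo $p$ and $\ve_i$ is not a $p$-th power modulo $\gq_i$. So there is $u_i\in\cO^\times$, independent of $b$, such that
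$$Q_i(b)\in u_i\pi_i^{-1}X_i(b)^2+\cO .$$

\emph{Step 3.} Since $p$ is odd, it follows that $Q_i(t)\in u_i\pi_i^{-1}t_i^2+\cO[t]$ in the basis $(b_i)$. Now multiply each $b_i$ by a square root of $\pi_i/u_i$.
\end{proof}

\subsection{The local ring}
We use the basis of Proposition \ref{polar} and the ring $\cS$ of \eqref{surj}. The $Q_i$ have no common non-trivial zero, since this holds modulo $\varpi$. Hence $\cS/\gm_\varLambda\cS$ has dimension $2^r$ over $E$. So $\cS$ is a complete intersection of dimension $d+1$, free of rank $2^r$ over $\varLambda$.

Give the $t_i$ degree $1$ and the coordinates of $\varLambda$ degree $2$. The initial forms of the equations of $\cS$ are the $w_i-Q_i(t)$. They form a regular sequence, so the associated graded ring of $\cS$ is $E[y,t]/(w_i-Q_i(t))$. Complete a basis of $L$ to a system $x_0,\dots,x_d$ of linear coordinates on $\varLambda$. The graded ring is then $\cG[1/p]$, where
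$$\cG=\cO[x,t]/(w_i-Q_i(t)),\qquad\cG/\varpi=k[x,t]/(\bar w_i-t_i^2).$$
By \eqref{wi}, the $\bar w_i$ are pairwise non-proportional linear forms, so they are independent in $k(x)^\times$ modulo squares. Since $\cG/\varpi$ is free over $k[x]$, Kummer theory shows that it is a domain. The graded ring $\cG$ is $\cO$-flat, because its equations form a regular sequence modulo $\varpi$. It is $\varpi$-adically separated, because its graded pieces are finitely generated. Hence $\cG$ is a domain, and so is $\cS$.

The surjections \eqref{surj} are therefore isomorphisms. The embedding dimension of $\cS$ is $d+1+r-m$. This proves assertion (1).

For (2), set all coordinates of $\varLambda$ equal to one variable $y$, so that $w_i$ becomes $\ell(w_i)y$. The first equation gives $y=Q_1(t)/\ell(w_1)+O(t^4)$. After eliminating $y$, we are left with $r-1$ equations in $E[[t]]$ whose initial forms are, up to scalars,
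$$Q_i(t)/\ell_0(w_i)-Q_1(t)/\ell_0(w_1)\equiv t_i^2-t_1^2\pmod\varpi\qquad(2\leq i\leq r).$$
These quadrics cut out a finite \'etale subscheme of $\mathbb P^{r-1}_\cO$ of degree $2^{r-1}$. So they form a regular sequence, and the tangent cone of the curve is a reduced union of $2^{r-1}$ distinct geometric lines. The curve is then reduced, and its blow-up at the origin has a reduced exceptional divisor. This gives one smooth branch for each line. The form $Q_1$ is non-zero on each line, since the $Q_i$ have no common zero. Hence $y$ vanishes to order exactly $2$ on each branch.

\subsection{Existence of the twists}
Let $Y\subset K^\times/K^{\times p^n}$ be the finite group of classes whose valuations at all primes not dividing $p$ are multiples of $p^n$. Let $Z$ be a finite set of such primes. By class field theory, a character of $\prod_{\gl\in Z}(\cO_K/\gl)^\times\otimes\Z/p^n$ which is trivial on $Y$ comes from a character of $G_K$ of order dividing $p^n$, unramified outside $Z$ and satisfying (a).

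Call a prime $\gl\nmid p$ \emph{free} if it splits in $K(\mu_{p^n})$ and $\psi_{0|G_\gl}\neq1$. The character $\psi_0$ is not fixed by $\sigma$, so it is non-trivial over $K(\mu_{p^n})$; its order is prime to $p$. As $p$ is odd, a non-trivial element of $Y$ defines a non-trivial Kummer $p$-extension of $K(\mu_{p^n})$. By Chebotarev's theorem, this element is non-trivial at infinitely many free primes. So there is a finite set $Z_0$ of free primes, avoiding any given finite set, such that $Y$ injects into the product over $Z_0$.

Let $\gl_0$ be a free prime at which $\phi_0$ is unramified and which is split over $F$. Take $Z=\cQ\cup\{\gl_0\}\cup Z_0$, with $Z_0$ avoiding $\gl_0$ and $\gl_0^\sigma$. Prescribe non-trivial characters at $\gl_0$ and at the primes of $\cQ$, and choose the components at $Z_0$ so that the product is trivial on $Y$. The resulting $\vartheta$ satisfies (a) and (b), and $\vartheta/\vartheta^\sigma$ is ramified at $\gl_0$. Varying $\gl_0$ completes the proof of Theorem \ref{B}. \qed

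\section{Invariant pseudo-characters and proof of Theorem \ref{C}}

\subsection{Extension of an invariant pseudo-character}
Let $G$ be a profinite group and $N$ an open subgroup of index two. Let $\bar\phi:N\to k^\times$ be a character different from its conjugate $\bar\phi^\sigma$, and put $\bar\rho=\Ind_N^G\bar\phi$.

\begin{prop}\label{extend}
Let $A$ be a finite local $\cO$-algebra with residue field $k$. Let $T:N\to A$ be a continuous pseudo-character of dimension two which lifts $\bar\phi+\bar\phi^\sigma$ and is invariant under conjugation by $G$. Then there are a finite commutative local ring $A'\supset A$ with residue field $k$ and a deformation $\rho':G\to\GL_2(A')$ of $\bar\rho$ such that:
\begin{enumerate}
\item $\Tr\rho'=T$ on $N$;
\item $\rho'(x)=0$ for every $x\in A[N]$ such that $T(xg)=0$ for all $g\in N$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $T$ by zero to $G$, and then linearly to $A[G]$. The invariance gives $T(xx')=T(x'x)$ on all of $A[G]$. Let $B$ be the quotient of $A[G]$ by the two-sided ideal $\{x:T(xA[G])=0\}$. As $T$ factors through a finite quotient of $G$, the ring $B$ is finite and $G\to B^\times$ is continuous. The ideal respects the grading by $G/N$. So $B=B_0\oplus B_1$, where $B_0$ is the quotient of $A[N]$ by the kernel of $T_{|N}$.

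We use the structure theory of residually multiplicity free pseudo-characters \cite[\S1.2 and Lemma 1.4.3]{BC}. The map $(\bar\phi,\bar\phi^\sigma):B_0\to k\times k$ has the radical as its kernel. Moreover there are orthogonal idempotents $e_1,e_2\in B_0$ lifting $(1,0)$ and $(0,1)$, with
$$e_1+e_2=1,\qquad T(e_i)=1,\qquad e_iB_0e_i=Ae_i .$$
For $s\in G\setminus N$, the idempotent $se_1s^{-1}$ is congruent to $e_2$ modulo the radical, hence conjugate to it in $B_0$. So there is a unit $u\in B_1$ with $ue_1u^{-1}=e_2$. The elements $e_1$, $e_1u^{-1}$, $ue_1$, $e_2$ are matrix units, and they identify $B$ with $M_2(A')$, where
$$A'=e_1Be_1=A\oplus M,\qquad M=e_1B_1e_1 .$$

The essential point is that $A'$ is commutative. If $x,x'\in M$, then $xx'$ and $x'x$ lie in $Ae_1$, and therefore
$$xx'=T(xx')e_1=T(x'x)e_1=x'x .$$
Furthermore $xx'=(xu^{-1})(ux')$, and $xu^{-1}\in e_1B_0e_2$ lies in the radical of $B_0$. So $M^2\subset\gm_A$, and $A'$ is local with maximal ideal $\gm_A\oplus M$.

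Let $\rho'$ be the map $G\to B^\times=\GL_2(A')$. For $g\in N$, the diagonal entries of $\rho'(g)$ are $T(e_1g)$ and $T(e_2g)$, and the other two entries lie in $M$. This gives (1), and shows that the reduction of $\rho'$ restricts to $\bar\phi\oplus\bar\phi^\sigma$ on $N$. That reduction is therefore isomorphic to $\bar\rho$. Property (2) holds by the definition of $B$.
\end{proof}

\begin{lemma}\label{traces}
Let $\rho_R$ be a deformation of $\bar\rho$ to a complete Noetherian local $\cO$-algebra $R$ with residue field $k$, topologically generated by the traces of $\rho_R$. Let $\tau$ be an involution of $R$ with $\tau\circ\Tr\rho_R=\Tr\rho_R$ on $N$ and $\tau\circ\Tr\rho_R=-\Tr\rho_R$ outside $N$. Then $R^{\tau=1}$ is topologically generated by the traces of the elements of $N$.
\end{lemma}

\begin{proof}
Write $T=\Tr\rho_R$ and $\delta=\det\rho_R$, and let $R_0$ be the closed subalgebra generated by $T(N)$. For $g\in N$ it contains $\delta(g)=(T(g)^2-T(g^2))/2$. For $g\notin N$ it contains $\delta(g)^2$, and hence $\delta(g)$ by Hensel's lemma. For $g,h\notin N$ it therefore contains
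$$T(g)T(h)=T(gh)+\delta(h)T(gh^{-1}).$$
So $R$ is the sum of $R_0$ and the closed $R_0$-module spanned by $T(G\setminus N)$, on which $\tau$ acts by $-1$.
\end{proof}

\subsection*{Proof of Theorem \ref{C}}
Let $K_p$ be the maximal extension of $K$ unramified outside $p$ and infinity, $G=\Gal(K_p/\Q)$ and $N=\Gal(K_p/K)$. We use the following known results, which also underlie \cite{CV,Be1}.

By the theorem of Wiles and Taylor--Wiles \cite[Theorem 3.3]{Wi2}, $h_\Q$ is the universal ring for the deformations of $\bar\rho:G\to\GL_2(k)$ whose restriction to $G_v$ has an unramified quotient of rank one lifting $\bar\phi^\sigma$. Frobenius acts on the universal such quotient by $U_p$. As $\bar\phi\neq\bar\phi^\sigma$ on $G_v$, this ring is a quotient of the unrestricted deformation ring, so it is generated by traces.

The algebra $h_K$ is reduced. By Wiles \cite{Wi1}, there is a two-dimensional representation $\rho_K$ of $N$, over a product of fields containing $h_K$, whose trace is a continuous pseudo-character $T:N\to h_K$ with $T(\Frob_\gq)=T_\gq$. Its restriction to $G_v$ is an extension of an unramified character $\chi^-$, with $\chi^-(\Frob_v)=U_v$, by a character $\chi^+$. Both characters take values in $h_K$. The algebra $h_K$ is topologically generated over $\cO$ by $T(N)$, $U_v$ and $U_{v^\sigma}$. The map $\beta$ sends $T$ to the restriction of the universal trace, and sends $U_v$ and $U_{v^\sigma}$ to $U_p$.

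It follows that $\beta$ kills $(\sigma-1)h_K$ and takes values in $h_\Q^{\tau=1}$. By Lemma \ref{traces}, its image is all of $h_\Q^{\tau=1}$.

Now let $A$ be a non-zero finite quotient of $h_K/(\sigma-1)h_K$. By Chebotarev's theorem, the image of $T$ in $A$ is invariant under $G$. Let $\rho':G\to\GL_2(A')$ be given by Proposition \ref{extend}. For $g,h\in G_v$, the element $x=(g-\chi^+(g))(h-\chi^-(h))$ of $h_K[N]$ is killed by $\rho_K$, so $T(xN)=0$. Property (2) of the proposition gives
$$\big(\rho'(g)-\chi^+(g)\big)\big(\rho'(h)-\chi^-(h)\big)=0\qquad(g,h\in G_v).$$
Choose $\gamma\in G_v$ with $\bar\phi(\gamma)\neq\bar\phi^\sigma(\gamma)$. Taking $g=h=\gamma$, we see that the image of $\rho'(\gamma)-\chi^-(\gamma)$ is a direct summand of rank one, equal to the kernel of $\rho'(\gamma)-\chi^+(\gamma)$. Taking $h=\gamma$, and then $g=\gamma$, we see that $G_v$ acts by $\chi^+$ on this line and by $\chi^-$ on the quotient.

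Thus $\rho'$ is classified by a homomorphism $h_\Q\to A'$. Its composite with $\beta$ agrees with the projection $h_K\to A\subset A'$ on $T(N)$ and on $U_v$. It also agrees on $U_{v^\sigma}$, which equals $U_v$ in $A$. So the two maps coincide, and $\ker\beta$ maps to zero in $A$. Since $h_K/(\sigma-1)h_K$ is the inverse limit of its finite quotients, $\ker\beta=(\sigma-1)h_K$. \qed

\section{Examples where the degree of the weight map is $2^d$}

\subsection{Existence of the character $\phi_0$}
Given $K/F$ and $\Sigma$, choose an odd prime $l\neq p$. By the Grunwald--Wang theorem there is a character $\phi_0$ of order $2l$ which has opposite signs at conjugate real places, is unramified of order $l$ on $G_v$ for $v\in\Sigma$, and is trivial on $G_v$ for $v\in\Sigma^\sigma$. It satisfies the conditions imposed on $\phi_0$ in Theorem \ref{B}.

\subsection{The field $\Q(\sqrt{29})$}
This example goes back to Shimura. Take $p=5$. The field $K_0=\Q(\sqrt{29})$ has class number one and fundamental unit $\ve=(5+\sqrt{29})/2$, and $v=(\ve-1)$ is a prime of norm $5$. Let $\infty_1$ be the real place at which $\ve>0$. The ray class group of modulus $v\infty_1$ is $\big((\Z/5)^\times\times\{\pm1\}\big)/\langle(-1,-1)\rangle$, which is cyclic of order $4$. A faithful character $\phi_0$ of this group is ramified exactly at $v$ and $\infty_1$, and $\psi_0$ has order $4$, already on $I_v$. Theorem \ref{C} applies to its reduction.

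Now let $F$ be any totally real field in which $5$ is unramified and which does not contain $K_0$. Put $K=FK_0$, let $\Sigma$ be the set of primes above $v$, and restrict $\phi_0$ to $G_K$. Then $r=d$, and $K\not\subset F(\mu_5)$ because $F(\mu_5)/F$ is totally ramified above $5$. Condition \eqref{hyp} holds by Lemma \ref{units} if $d\neq2$. If $d=2$, then $K$ is abelian over $\Q$, and $m=r$ by Brumer's theorem \cite{Br}. We obtain the following unconditional statement.

\begin{cor}
Let $F$ be a totally real field of degree $d$, unramified at $5$ and not containing $\sqrt{29}$. There are infinitely many $5$-regular weight one points over $F$, pairwise inequivalent under twisting, at which the weight map has degree exactly $2^d$ and the curve of parallel weights has exactly $2^{d-1}$ branches.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AIP} F.~Andreatta, A.~Iovita and V.~Pilloni, \emph{On overconvergent Hilbert modular cusp forms}, Ast\'erisque 382 (2016).

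\bibitem{BC} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem{BD} J.~Bella\"iche and M.~Dimitrov, \emph{On the eigencurve at classical weight 1 points}, Duke Math. J. 165 (2016).

\bibitem{Be1} A.~Betina, \emph{Ramification of the eigencurve at classical RM points}, arXiv:1509.07819.

\bibitem{Be2} A.~Betina, \emph{Les vari\'et\'es de Hecke--Hilbert aux points classiques de poids 1}, arXiv:1606.08901.

\bibitem{BDF} A.~Betina, S.~Deo and F.~Fit\'e, \emph{On the Hilbert eigenvariety at exotic and CM classical weight 1 points}, arXiv:1806.11540.

\bibitem{Br} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967).

\bibitem{CV} S.~Cho and V.~Vatsal, \emph{Deformations of induced Galois representations}, J. Reine Angew. Math. 556 (2003).

\bibitem{Da} S.~Dasgupta, \emph{Ranks of matrices of logarithms of algebraic numbers, I}, Essential Number Theory 2 (2023).

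\bibitem{Deo} S.~Deo, \emph{On the eigenvariety of Hilbert modular forms at classical parallel weight one points with dihedral projective image}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{DHI} K.~Doi, H.~Hida and H.~Ishii, \emph{Discriminant of Hecke fields and twisted adjoint $L$-values for $\GL(2)$}, Invent. Math. 134 (1998).

\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Hi1} H.~Hida, \emph{Global quadratic units and Hecke algebras}, Doc. Math. 3 (1998), 273--284.

\bibitem{Hi2} H.~Hida, \emph{Cyclicity of adjoint Selmer groups and fundamental units}, Adv. Stud. Pure Math. 86 (2020), 351--411.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. 168 (2004).

\bibitem{Ne} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

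\bibitem{WWE} P.~Wake and C.~Wang-Erickson, \emph{The rank of Mazur's Eisenstein ideal}, Duke Math. J. 169 (2020).

\bibitem{Wa} M.~Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981).

\bibitem{Wi1} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988).

\bibitem{Wi2} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. 141 (1995).

\end{thebibliography}

\end{document}
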